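\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\mysection}[1]{{\vspace{10pt}\noindent\emph{{#1}.--}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Asymptotic freedom in a stable scalar quantum field theory\\ with finitely many fields in four Euclidean dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a quartic scalar field theory in four Euclidean dimensions can be both asymptotically free and stable without a large-$N$ limit. We give an infinite family of explicit models, the smallest with 122 real fields, in which two real couplings are accompanied by an imaginary one built from a combinatorial design. At every loop order there is a renormalization group trajectory on which all couplings vanish logarithmically in the ultraviolet, while the real part of the potential remains positive definite. We also derive a general obstruction to such trajectories. It implies that the $O(N)^3$ tensor model, which has both properties at $N=\infty$, cannot have both at any sufficiently large finite $N$, for any complex values of its three couplings.
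\end{abstract}

\maketitle

\mysection{Introduction}
An asymptotically free quantum field theory becomes weakly coupled at short distances, so that perturbation theory controls its ultraviolet (UV) behavior~\cite{GrossWilczek,Politzer}. Among renormalizable four-dimensional theories with real couplings and a stable potential, this requires non-Abelian gauge fields~\cite{ColemanGross}. Scalar fields with a negative quartic coupling are asymptotically free~\cite{Symanzik}, but their functional integral has to be defined by analytic continuation or on a complex contour~\cite{GK,Romatschke}. Non-polynomial bare actions have recently been explored as another route~\cite{Kopper}.

Berges, Gurau and Preis~\cite{BGP} found a way to retain both a quartic action and a convergent integral over real fields. They considered the $O(N)^3$ tensor model~\cite{CT,GKT} with the imaginary tetrahedral coupling introduced in Ref.~\cite{BGH19}. At $N=\infty$ this model has asymptotically free trajectories which are \emph{stable}, meaning that the real part of the potential is bounded from below. The large-$N$ propagator was later computed numerically into the strongly coupled infrared (IR)~\cite{BGKP}.

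These results need infinitely many fields. The tetrahedral coupling is driven by a two-loop term, which dominates only because the one-loop term is suppressed by $1/N$~\cite{BGH20}. Since strict large-$N$ limits can have properties that no finite theory shares~\cite{Benedetti}, one has to ask whether asymptotic freedom and stability are compatible for any finite number of scalars. To our knowledge no quartic example has been given.

In this work, we answer the question affirmatively. We construct an explicit complex quartic polynomial $W$ in $2n$ real fields with $\re W$ positive definite, for $n=61$, $n=73$ and infinitely many larger values. At every loop order, and for every $\delta<1$, we prove that the flow of the potential with the renormalization scale $\mu$ has a solution
\begin{equation}
V=\frac{W}{t}+O(t^{-1-\delta})\;,\qquad t=\frac{\ln(\mu/\Lambda)}{(4\pi)^2}\to\infty\;,
\label{eq:main}
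\end{equation}
where $\Lambda$ is a dynamically generated scale. The effect arises already at one loop, and no expansion in $1/n$ is made.

We then show that the change of model is necessary: for all sufficiently large finite $N$, the model of Ref.~\cite{BGP} has no interacting trajectory that is both asymptotically free and stable in the UV.

\mysection{Field theory with an imaginary design coupling}
We combine $2n$ real fields $\varphi_i$ into $z_a=(\varphi_{a,1}+i\varphi_{a,2})/\sqrt2$, where $a$ takes $n$ values, and write $r=\bar z_az_a$ and $\sigma=z_az_a$. The massless action is
\begin{align}
S&=\int d^4x\,\big\{\partial_\nu\bar z_a\,\partial_\nu z_a+V\big\}\;,\nonumber\\
V&=u\,O_1-v\,O_2+ig\,O_T\;,
\label{eq:S}
\end{align}
with real couplings $u,v,g$ and interactions
\begin{equation}
O_1=\frac{r^2}{4}\,,\quad O_2=\frac{\sigma\bar\sigma}{4}\,,\quad O_T=\frac14T_{abcd}\,\bar z_a\bar z_bz_cz_d\,.
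\end{equation}
Here $T$ is a fixed, real, totally symmetric tensor obeying
\begin{align}
T_{aacd}&=0\;,\nonumber\\
T_{abef}T_{efcd}&=\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})-\frac1n\delta_{ab}\delta_{cd}\;.
\label{eq:T}
\end{align}
As a map $(TX)_{ab}=T_{abcd}X_{cd}$ on symmetric matrices, it squares to the projector onto the traceless ones.

All three interactions are real, and $0\le O_2\le O_1$ by the Cauchy--Schwarz inequality. For $u>v\ge0$ we therefore have
\begin{equation}
\re V\ge\tfrac14(u-v)\,r^2\;.
\label{eq:stable}
\end{equation}
Since $|e^{-S}|=e^{-\re S}$, the functional integral on any finite lattice then converges absolutely on real fields. This is the notion of stability used in Ref.~\cite{BGP}.

To construct $T$, let $n\equiv1\pmod{12}$ be a prime power, and label the fields by the finite field $\mathbb F_n$. Let $\chi$ be its quadratic character, equal to $1$ on non-zero squares, $-1$ on non-squares and $0$ at zero. Note that $\chi(-1)=1$. We need a collection of four-element subsets of $\mathbb F_n$, called blocks, with two properties:
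\begin{itemize}
\item[(D1)] Every pair of distinct points lies in exactly one block.
\item[(D2)] However a block is split into two pairs $\{a,b\}$ and $\{c,d\}$, one has $\chi(a-b)=-\chi(c-d)$.
\end{itemize}
Given such a design, we set (without summation)
\begin{align}
T_{aabb}&=\chi(a-b)/\sqrt n&&\text{for }a\ne b\;,\nonumber\\
T_{abcd}&=\tfrac12\sqrt{1-4/n}&&\text{for a block }\{a,b,c,d\}\;,
\label{eq:Tdef}
\end{align}
extend by symmetry, and let all other entries vanish.

This tensor does not mix diagonal and off-diagonal entries of $X$. On the diagonal it acts by the matrix $\chi(a-b)/\sqrt n$. The classical character sums~\cite{Paley}
\begin{equation}
\sum_c\chi(c)=0\,,\quad\sum_c\chi(a-c)\chi(c-b)=n\delta_{ab}-1
\end{equation}
show that $T$ is traceless and that $T^2$ projects onto traceless diagonals. By (D1), the off-diagonal entries fall into couples $(X_{ab},X_{cd})$, formed by complementary pairs in a block. By (D2), $T$ acts on each couple as
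\begin{equation}
\begin{pmatrix}\pm2/\sqrt n&\sqrt{1-4/n}\\ \sqrt{1-4/n}&\mp2/\sqrt n\end{pmatrix},
\end{equation}
which squares to the identity. This proves Eq.~\eqref{eq:T}.

Suitable designs are found among the known difference families of Bose~\cite{Bose} and Wilson~\cite{Wilson}. One takes all translates of a few base blocks, and (D1) holds if each non-zero element of $\mathbb F_n$ occurs exactly once as a difference within a base block. For $n=61$ we use
\begin{equation}
3^k\cdot\{0,1,5,11\}\pmod{61}\;,\qquad k=0,\dots,4\;.
\label{eq:61}
\end{equation}
Table~\ref{tab:diff} lists the differences up to sign. Each of $1,\dots,30$ appears once, giving (D1). Differences among the first three points of a block are squares, while those involving the fourth are non-squares. Every splitting has one pair of each kind, giving (D2).

\begin{table}[t]
\caption{Differences, up to sign and modulo 61, in the base blocks~\eqref{eq:61}. The middle column consists of the quadratic residues.}
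\label{tab:diff}
\begin{ruledtabular}
\begin{tabular}{ccc}
$k$&within $3^k\cdot\{0,1,5\}$&involving $3^k\cdot11$\\ \hline
0&1, 4, 5&6, 10, 11\\
1&3, 12, 15&18, 30, 28\\
2&9, 25, 16&7, 29, 23\\
3&27, 14, 13&21, 26, 8\\
4&20, 19, 22&2, 17, 24
\end{tabular}
\end{ruledtabular}
\end{table}

For an infinite family, let $\omega\in\mathbb F_n$ be a primitive cube root of unity and suppose that $\chi(1-\omega)=-1$. The six elements $\pm\omega^j$ form a subgroup of the non-zero squares. Choose one $\xi$ from each of its cosets in the squares, and take the base blocks $\{0,\xi,\omega\xi,\omega^2\xi\}$. The differences $\pm\omega^j\xi$ involving $0$ cover each non-zero square once. The other differences, $\pm\omega^j(1-\omega)\xi$, cover each non-square once. Both (D1) and (D2) follow as before. The hypothesis holds for $n=73$ with $\omega=8$. It also holds for every odd power of $13$ with $\omega=3$, because $-2$ is a non-square modulo $13$ and remains one in extensions of odd degree.

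\mysection{Renormalization group flow}
In minimal subtraction, the quartic potential of a general massless scalar theory obeys~\cite{OS}
\begin{equation}
\frac{dV}{dt}=V\circ V+E(V)\,,\quad X\circ Y\equiv\frac12\,\partial_i\partial_jX\,\partial_i\partial_jY\,.
\label{eq:flow}
\end{equation}
The first term is the one-loop contribution. At any fixed loop order, $E$ is a polynomial map on the finite-dimensional space of quartic potentials, with terms of degree three and higher. Feynman amplitudes are polynomial in the couplings, so the same equation holds for complex $V$. The only properties of $E$ that we will use are
\begin{equation}
E(V)=O(|V|^3)\;,\qquad E'(V)=O(|V|^2)\;.
\label{eq:E}
\end{equation}

We begin at one loop. It is known that a quadratic identity for a traceless tensor can close the flow on a few couplings~\cite{OS}, and Beem recently used equiangular tight frames to obtain such a closure without symmetry~\cite{Beem}. Here this role is played by Eq.~\eqref{eq:T}. In complex coordinates $V\circ V=V_{ab}V_{\bar a\bar b}+V_{a\bar b}V_{b\bar a}$, where the subscripts $a$ and $\bar a$ denote derivatives with respect to $z_a$ and $\bar z_a$. We have
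\begin{align}
(O_1)_{ab}&=\tfrac12\bar z_a\bar z_b\,,&(O_1)_{a\bar b}&=\tfrac12(\bar z_az_b+r\delta_{ab})\,,\nonumber\\
(O_2)_{ab}&=\tfrac12\bar\sigma\delta_{ab}\,,&(O_2)_{a\bar b}&=z_a\bar z_b\,,\\
(O_T)_{ab}&=\tfrac12T_{abcd}\bar z_c\bar z_d\,,&(O_T)_{a\bar b}&=T_{abcd}z_c\bar z_d\,.\nonumber
\end{align}
Contracting these with the help of Eq.~\eqref{eq:T} gives
\begin{align}
O_1\circ O_1&=(n+4)O_1\,,\qquad O_1\circ O_T=3O_T\,,\nonumber\\
O_1\circ O_2&=2O_1+3O_2\,,\qquad O_2\circ O_T=4O_T\,,\nonumber\\
O_2\circ O_2&=4O_1+nO_2\,,\nonumber\\
O_T\circ O_T&=\frac14\Big(r^2-\frac{\sigma\bar\sigma}{n}\Big)+\frac{r^2+\sigma\bar\sigma}{2}-\frac{r^2}{n}\nonumber\\
&=(3-4/n)\,O_1+(2-1/n)\,O_2\,.
\label{eq:products}
\end{align}
The one-loop $\beta$-functions, exact in $n$, are therefore real:
\begin{subequations}
\label{eq:betas}
\begin{align}
\dot u&=(n+4)u^2-4uv+4v^2-(3-4/n)g^2\;,\\
\dot v&=6uv-nv^2+(2-1/n)g^2\;,\\
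\dot g&=(6u-8v)\,g\;,\label{eq:betag}
\end{align}
\end{subequations}
where a dot stands for $d/dt$. Equation~\eqref{eq:betag} displays the mechanism. The imaginary coupling decreases toward the UV when $v>3u/4$, whereas the bound~\eqref{eq:stable} only requires $v<u$. We need the $g^2$ terms to hold $v/u$ inside this window.

We thus look for a fixed flow~\cite{Giudice}, that is, a solution with constant ratios $v=xu$ and $g=yu\neq0$. Equation~\eqref{eq:betag} gives $\dot u=-\kappa u^2$ with $\kappa=8x-6$. The other two equations become
\begin{align}
(3-4/n)\,y^2&=n-2+4x+4x^2\;,\nonumber\\
(2-1/n)\,y^2&=(n-8)\,x^2\;.
\label{eq:xy}
\end{align}
Eliminating $y^2$ leaves $f(x)=0$, where
\begin{equation}
f(x)=3(n^2-12n+12)x^2-(2n-1)(4x+n-2)\;.
\end{equation}
At the ends of the window we find
\begin{align}
f(3/4)&=-\tfrac5{16}\,(n^2+68n-68)<0\;,\nonumber\\
f(1)&=(n-1)(n-38)\;.
\end{align}
For every $n>38$ there is hence a root with $3/4<x<1$, and Eq.~\eqref{eq:xy} gives a real $y>0$. Since $\kappa>0$, the polynomial $W=(O_1-xO_2+iyO_T)/\kappa$ satisfies
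\begin{equation}
W\circ W=-W\;,\qquad\re W\ge\frac{1-x}{4\kappa}\,r^2\;.
\label{eq:W}
\end{equation}
Thus $V=W/t$ solves the one-loop flow exactly. It is stable for all $\mu>\Lambda$, vanishes in the UV, and grows toward strong coupling in the IR. For $n=61$ the root is $x=(242+11\sqrt{531661})/9003\approx0.918$, and
\begin{equation}
(u,v,g)\approx\frac{(4\pi)^2}{\ln(\mu/\Lambda)}\,(0.745,\;0.684,\;3.53)\;.
\end{equation}

Higher loops may generate interactions outside the span of $O_1,O_2,O_T$, since no symmetry forbids them. We therefore prove Eq.~\eqref{eq:main} in the space of \emph{all} complex quartic potentials of the $2n$ fields, using the Lyapunov--Perron method~\cite{CL}. Write $V=(W+w)/t$ and $s=\ln t$. By Eq.~\eqref{eq:W}, the flow~\eqref{eq:flow} is equivalent to
\begin{align}
\frac{dw}{ds}&=Lw+F(s,w)\;,\qquad Lw=w+2W\circ w\;,\nonumber\\
F(s,w)&=w\circ w+e^{2s}E\big(e^{-s}(W+w)\big)\;.
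\label{eq:w}
\end{align}
Choose $\delta\in(0,1)$ such that no eigenvalue of $L$ has real part $-\delta$. Only finitely many values are excluded, so $\delta$ can be arbitrarily close to one. Let $P_+$ and $P_-$ project onto the generalized eigenspaces with real parts above and below $-\delta$. There are $C,\eta>0$ such that, for $s\ge0$,
\begin{equation}
|e^{Ls}P_-|\le Ce^{-(\delta+\eta)s}\,,\quad|e^{-Ls}P_+|\le Ce^{(\delta-\eta)s}\,.
\label{eq:dich}
\end{equation}
On continuous functions with norm $\|w\|=\sup_{s\ge s_0}e^{\delta s}|w(s)|$, define
\begin{align}
(\mathcal Mw)(s)={}&\int_{s_0}^sds'\,e^{L(s-s')}P_-F(s',w(s'))\nonumber\\
&-\int_s^\infty ds'\,e^{L(s-s')}P_+F(s',w(s'))\;.
\label{eq:M}
\end{align}
By Eq.~\eqref{eq:dich}, the right-hand side is a linear function of $F$ with norm at most $2C/\eta$, independently of $s_0$. For $w,\tilde w$ in the unit ball, Eq.~\eqref{eq:E} gives
\begin{align}
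\|F(w)\|&\le C'\big(e^{-\delta s_0}+e^{-(1-\delta)s_0}\big)\;,\nonumber\\
\|F(w)-F(\tilde w)\|&\le C'\big(e^{-\delta s_0}+e^{-s_0}\big)\|w-\tilde w\|\;,
\end{align}
with $C'$ also independent of $s_0$. For large $s_0$, the map $\mathcal M$ is therefore a contraction of the unit ball into itself. Differentiating Eq.~\eqref{eq:M} shows that its fixed point solves Eq.~\eqref{eq:w}, and $|w|\le t^{-\delta}$ is the claim~\eqref{eq:main}. The second integral fixes the initial values in the directions that need tuning, as on a separatrix.

Because the bound in Eq.~\eqref{eq:W} is positive definite, the remainder cannot spoil it. For all sufficiently large $t$,
\begin{equation}
\re V\ge\frac{1-x}{8\kappa t}\,r^2\;.
\end{equation}
The trajectory is thus interacting, asymptotically free and stable in the UV. A change of scheme $V\to V+O(|V|^2)$ alters it by $O(t^{-2})$ and preserves these conclusions.

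For $V=\lambda_{ijkl}\varphi_i\varphi_j\varphi_k\varphi_l/4!$, the leading anomalous dimension is $\gamma_{ij}=\lambda_{iklm}\lambda_{jklm}/[12(4\pi)^4]$~\cite{OS}. For the potential~\eqref{eq:S} it equals $\gamma\delta_{ij}$, with
\begin{equation}
\gamma=\frac{2(u-nv)^2+(n-1)(n+2)(u^2-g^2)}{8n(4\pi)^4}\;.
\end{equation}
This is negative on our trajectory, since $y^2-1>13x^2$ for $n>38$ by Eq.~\eqref{eq:xy}. The trace of $\gamma_{ij}$ is invariant under complex orthogonal transformations of the fields and is non-negative for real couplings. Our model is therefore not a rotated version of a real theory with negative coupling.

\mysection{Tensor field theory at finite $N$}
We now derive a condition that restricts where such trajectories can occur. Write a real quartic polynomial as $A=a_{ijkl}\varphi_i\varphi_j\varphi_k\varphi_l$ with $a$ totally symmetric, and regard $a$ as an operator on symmetric matrices. Let $\langle A,B\rangle=\tr(ab)$ and $|A|^2=\langle A,A\rangle$. Then $\langle A,B\circ C\rangle=72\tr(abc)$ is totally symmetric, which is the gradient property of the one-loop flow~\cite{WZ,Michel}. As a check, the products~\eqref{eq:products} respect this symmetry, with $\langle O_1,O_1\rangle$, $\langle O_1,O_2\rangle$, $\langle O_2,O_2\rangle$, $\langle O_T,O_T\rangle$ proportional to $n(n+1)$, $2n$, $2n^2$, $(n-1)(n+2)$.

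The obstruction is as follows. \emph{Let $\mathcal U$ be a linear space of real quartic polynomials in which every non-zero $A\ge0$ has $\tr a^3>0$. Then no non-zero solution $V=A+iB$ of Eq.~\eqref{eq:flow} with $A,B\in\mathcal U$ can tend to zero while $A\ge0$ for all large $t$.}

To prove it, note that $\dot A=A\circ A-B\circ B$ and $\dot B=2A\circ B$ up to cubic terms. In the evolution of $\rho^2=|A|^2+|B|^2/2$, the imaginary part cancels at leading order:
\begin{equation}
\rho\dot\rho=\langle A,A\circ A\rangle+O(\rho^4)\;.
\label{eq:rho}
\end{equation}
By hypothesis and compactness, $\langle A,A\circ A\rangle\ge c_1|A|^3$ with $c_1>0$. To control the region of small $|A|/\rho$, let $m(A)$ be the average of $A$ over the unit sphere of fields. Since $B\circ B$ is a sum of squares of all second derivatives, $m(B\circ B)$ is positive definite in $B$. Hence $\dot m\le c_2|A|^2-c_3\rho^2+O(\rho^3)$ with $c_2,c_3>0$. Setting $\alpha=|A|/\rho$, we obtain
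\begin{equation}
\frac{d}{dt}(\rho-\epsilon m)\ge\rho^2\big(c_1\alpha^3-\epsilon c_2\alpha^2+\epsilon c_3\big)+O(\rho^3)\;.
\end{equation}
The bracket is at least $\epsilon c_3-4\epsilon^3c_2^3/(27c_1^2)$. Fix $\epsilon>0$ so small that this is positive and that $\epsilon|m|\le\rho/2$. Near the origin, $\rho-\epsilon m$ is then positive and increasing, so it cannot tend to zero. This completes the proof. Our model escapes the obstruction because its real part, although positive, has $\tr a^3<0$, as Eq.~\eqref{eq:rho} shows on the one-loop trajectory.

For the $O(N)^3$ model, $\mathcal U$ consists of the polynomials $A=dI_d+pI_p+hI_t$, with
\begin{align}
I_d&=(\varphi_{abc}\varphi_{abc})^2\;,\nonumber\\
I_p&=\varphi_{abc}\varphi_{a'bc}\varphi_{a'b'c'}\varphi_{ab'c'}+\text{2 other colors}\;,\nonumber\\
I_t&=\varphi_{abc}\varphi_{ab'c'}\varphi_{a'bc'}\varphi_{a'b'c}\;.
\end{align}
Let $K_i$ and $S_i$ act on the pair of indices of color $i$ by $X\mapsto\mathbf 1\tr X$ and by transposition. Symmetrizing the contraction patterns, and using $S_1S_2S_3=1$ on symmetric matrices, we find for $\hat A\equiv3a$
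\begin{align}
\hat A={}&d\,(K_1K_2K_3+2)+\frac h2\sum_{i\ne j}K_iS_j\nonumber\\
&+p\,\Big[\sum_{i<j}K_iK_j+\sum_i(K_i+S_i)\Big]\;.
\end{align}
On the trace ($0$), traceless symmetric ($+$) and antisymmetric ($-$) parts of one color, $(K_i,S_i)$ equals $(N,1)$, $(0,1)$ and $(0,-1)$. This gives the spectrum in Table~\ref{tab:spec}.

\begin{table}[t]
\caption{Spectrum of $\hat A$ for the $O(N)^3$ model, with $D_+=(N-1)(N+2)/2$ and $D_-=N(N-1)/2$.}
\label{tab:spec}
\begin{ruledtabular}
\begin{tabular}{ccl}
Channel&Multiplicity&Eigenvalue\\ \hline
$000$&$1$&$(N^3+2)d+3(N^2+N+1)p+3Nh$\\
${+}00$&$3D_+$&$2d+(N^2+2N+3)p+2Nh$\\
${+}{+}0$&$3D_+^2$&$2d+(N+3)p+Nh$\\
${-}{-}0$&$3D_-^2$&$2d+(N-1)p-Nh$\\
${+}{+}{+}$&$D_+^3$&$2d+3p$\\
${+}{-}{-}$&$3D_+D_-^2$&$2d-p$
\end{tabular}
\end{ruledtabular}
\end{table}

The sphere average is $m=3a_{iijj}/[N^3(N^3+2)]$. The singlet eigenvalue is therefore $(N^3+2)m$, and $\tr\hat A=N^3(N^3+2)m$. From the first row of the table, $m=d+m_pp+m_th$, where $m_p=3(N^2+N+1)/(N^3+2)$ and $m_t=3N/(N^3+2)$.

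Write $A=mI_d+H$. Then $\hat H$ is traceless and annihilates the singlet, while $\hat I_d=2$ on all other channels. It follows that
\begin{equation}
\tr\hat A^3=m^3\tr\hat I_d^3+6m\tr\hat H^2+\tr\hat H^3\;.
\end{equation}
The eigenvalues of $\hat H$ are those of the table with $d=-m_pp-m_th$. Summing their cubes, we obtain for $m\ge0$
\begin{align}
\tr\hat A^3\ge{}&N^9m^3+k_1N^8p^3+k_2N^7p^2h\nonumber\\
&+k_3N^7ph^2+k_4N^6h^3\;,
\label{eq:cubic}
\end{align}
where the $k_j$ depend only on $N$ and $(k_1,k_2,k_3,k_4)=(\frac32,9,\frac92,3)+O(1/N)$. The leading parts of $k_1,k_2$ come from the second row. Those of $k_3,k_4$ come from the third and fourth rows, through $D_+^2+D_-^2\simeq N^4/2$ and $D_+^2-D_-^2\simeq N^3$.

Now let $A\ge0$ be non-zero, so that $m>0$. For orthonormal vectors $e_1,e_2$, the configurations $e_1^{\otimes3}$ and $\frac12\re(e_1+ie_2)^{\otimes3}$ have $(I_d,I_p,I_t)=(1,3,1)$ and $(1,\frac32,0)$. Non-negativity on them requires
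\begin{subequations}
\begin{align}
m&\ge-(3-m_p)\,p-(1-m_t)\,h\;,\label{eq:c1}\\
m&\ge-(\tfrac32-m_p)\,p+m_t\,h\;.\label{eq:c2}
\end{align}
\end{subequations}
For large $N$, four cases cover all values of $p$ and $h$, with estimates uniform in the couplings:
\begin{enumerate}
\item If $h\ge0$ and $p\ge0$, no term in Eq.~\eqref{eq:cubic} is negative and the first is positive.
\item If $h<0$ and $p\ge|h|/4$, the positive term $k_1N^8p^3$ dominates the last three, which are $O(N^7p^3)$.
\item If $h<0$ and $p<|h|/4$, Eq.~\eqref{eq:c1} gives $m\ge(|p|+|h|)/7$, and $N^9m^3$ dominates.
\item If $h\ge0$ and $p<0$, put $q=N|p|$. By Eq.~\eqref{eq:c2},
\begin{equation*}
\frac{\tr\hat A^3}{N^6}\ge\tfrac{27}8q^3-\tfrac92qh^2+3h^3-O\Big(\frac{(q+h)^3}N\Big).
\end{equation*}
At fixed $q$ the explicit cubic has its minimum $15q^3/8$ at $h=q$, and at $q=0$ it equals $3h^3$. It is thus at least a positive constant times $(q+h)^3$, and it dominates the error.
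\end{enumerate}
Hence $\tr a^3>0$ for all $N$ above some $N_0$. The obstruction then excludes stable asymptotically free trajectories at every loop order, even if all three couplings are complex.

This leaves the $N=\infty$ result of Ref.~\cite{BGP} intact, but the statement made there that subleading corrections preserve both properties cannot hold at fixed large $N$ as $\mu\to\infty$. The finite-$N$ one-loop functions of Ref.~\cite{BGH20} indicate where the two limits part. Let $i\lambda$ and $\lambda_1$ be the tetrahedral and pillow couplings of Ref.~\cite{BGP}, divided by $(4\pi)^2$. Then $\mu\,\partial_\mu\lambda$ contains a term $12\lambda\lambda_1/N$ in addition to $-2\lambda^3$. On the stable separatrix $\lambda_1\simeq\lambda$, the first overtakes the second once $\lambda$ has decreased to about $6/N$.

\mysection{Conclusion and outlook}
Asymptotic freedom and stability can coexist in a renormalizable theory of finitely many scalar fields in four Euclidean dimensions, and 122 real fields suffice. The real part of the potential is positive, yet it antiscreens an imaginary interaction at one loop. That interaction in turn drives the real couplings to zero. The $O(N)^3$ model at large finite $N$ does not admit this mechanism.

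Our statements concern the perturbative renormalization group at arbitrary fixed loop order. They are not a non-perturbative construction of the continuum limit, and they do not determine the strongly coupled IR. With finitely many fields, weak UV couplings and a positive real part to suppress large field values, the models are natural candidates for such a construction. They are not Hermitian, and the negative anomalous dimension indicates that reflection positivity fails. There is thus no conflict with Ref.~\cite{ColemanGross} or with the triviality theorem of Ref.~\cite{ADC}.

We have not computed $N_0$, and we do not claim that 122 fields is the minimum. Any solution of Eq.~\eqref{eq:T} with $38<n<61$ would lower that number at once. More generally, the obstruction shows that a search for smaller models can be confined to symmetry classes which contain a non-zero, non-negative quartic polynomial with $\tr a^3\le0$.

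\end{document}
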